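# A short proof of the McCoy–Park theorem on special alternating links

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCoy and Park proved that if a special alternating link attains the signature bound for the unlinking number, or for the 4-ball crossing number, then the bound is realized in every alternating or minimal diagram. We give a simpler proof. It uses no blow-ups and no information about the signs of double points. It also avoids the Menasco–Thistlethwaite flyping theorem and Menasco's primeness theorem.

## 1. Introduction

Links are oriented, and manifolds and maps are smooth. Write $u(L)$ for the unlinking number of $L$ and $\sigma(L)$ for its signature. Write $c_4(L)$ for the least number of transverse double points of a properly immersed union of discs in $B^4$ bounded by $L$. The trace of an unlinking sequence shows that $c_4(L)\le u(L)$.

An alternating diagram is *special* if one of its checkerboard surfaces is a Seifert surface. A link with such a diagram is *special alternating*.

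**Theorem 1** (McCoy–Park [MP]). *Let $L$ be a non-split special alternating link with $k$ components, and put*
$$p=\frac{|\sigma(L)|+k-1}{2}.$$
*The following are equivalent:*

- (i) $u(L)=p$;
- (ii) $c_4(L)=p$;
- (iii) *$L$ can be unlinked by $p$ crossing changes in any alternating or minimal diagram.*

### The previous proof

The only proof I know of is the one in [MP]. Later work such as [Le] applies the theorem as stated. That proof has two parts.

The 4-dimensional part follows Cochran–Lickorish [CL], Owens–Strle [OS] and Nagel–Owens [NO]. It shows that all double points have the same sign [NO, Lemma 2.2], blows them up, and takes a double branched cover. The Betti numbers and signature of the cover come from [NO, Proposition 2.3], and a criterion of Nagami shows that it is spin. Donaldson's theorem then gives a lattice embedding, which is determined by a count of norms.

The diagrammatic part passes to a twist-reduced diagram, finds $p$ clasps there, and undoes them. It reaches the other alternating diagrams through the flyping theorem [MT]. For minimal diagrams it also uses Menasco's theorem [Me].

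### What is new

Each part is simplified by one change.

1. **Resolve the double points instead of blowing them up.** Replacing each double point by a Hopf band gives an embedded oriented surface in $B^4$ itself. Whatever the signs of the double points, its double branched cover is spin and has signature $\sigma(L)$, and each Hopf band supplies a class of square $\pm2$. This removes both results of Nagel–Owens and Nagami's criterion. One Euler characteristic computation then gives both the bound $c_4\ge p$ and definiteness in the case of equality.

2. **Cancel crossings where they are.** Two crossings joining the same two Seifert circles need not form a clasp. Once one of them is changed, they cancel by turning over the tangle between them. So we can work in the given diagram and never have to connect two diagrams by flypes. This removes twist-reduction, the flyping theorem and Menasco's theorem.

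Both moves are classical, and the contribution is to use them here. I keep from [MP] the idea of combining Donaldson's theorem with evenness and a count of norms. That argument is given in full in Step 3 below, and no result of [MP] or [NO] is assumed.

Section 6 is not part of the proof. It records a forest criterion that follows at once, and shows that some input from smooth topology is unavoidable.

## 2. Notation and classical facts

Theorem 1 is trivial for the unknot, which we exclude. Let $D$ be any special alternating diagram of $L$. It is connected because $L$ is non-split. Colour it so that the white surface $S$ is a Seifert surface, and call the black surface $R$. Both surfaces are connected.

The *Seifert graph* $G$ is the plane graph with a vertex for each white region and an edge for each crossing. Say it has $s$ vertices and $n$ edges. It has no loops, since $S$ is orientable. By Euler's formula,
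$$b_1(S)=n-s+1,\qquad b_1(R)=s-1.$$
Two edges are *parallel* if they have the same endpoints. Two pairs of edges are *disjoint* if they have no edge in common.

For a properly embedded surface $F\subset B^4$, let $M(F)$ be the double cover of $B^4$ branched along $F$. A surface in $S^3$ is first pushed into $B^4$. We use four classical facts.

**(A)** (Gordon–Litherland [GL]; see also [Ow, Lectures 2–3].) For a checkerboard surface of a connected diagram, this cover is simply connected and its intersection form is the Goeritz form. In our case this means the following, after mirroring $L$ if necessary.

- $M(S)$ is negative definite of rank $n-s+1$, and $M(R)$ is positive definite of rank $s-1$.
- $H_2(M(R))$ is generated by classes $x_v$, one for each vertex of $G$, with
$$\sum_v x_v=0,\qquad x_v\cdot x_v=\deg v,\qquad x_v\cdot x_w=-\#\{\text{edges joining }v,w\}\quad(v\ne w).$$

**(B)** (Kauffman–Taylor [KT].) If $F\subset B^4$ is an oriented surface, not necessarily connected, with oriented boundary $L$, then $\sigma(M(F))=\sigma(L)$.

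**(C)** (Donaldson [Do].) If $Z$ is a closed, oriented, positive definite 4-manifold, then $H_2(Z)/\mathrm{torsion}$ has an orthonormal basis.

**(D)** (Kauffman, Murasugi, Thistlethwaite; see [Mu] and [Li, Chapter 5].) Any two reduced alternating diagrams of a non-split link have the same number of crossings and the same writhe. Every minimal diagram of a non-split alternating link is a connected sum of reduced alternating diagrams.

Fact (D) has elementary proofs using the Kauffman bracket, and is needed only in Section 5.

By (A) and (B), $\sigma(L)=-(n-s+1)$. Hence
$$2p=n-s+k. \tag{1}$$

## 3. Double points give parallel edges

**Proposition 2.** *Suppose $L$ bounds immersed discs in $B^4$ with $c$ double points. Then $c\ge p$. If $c=p$, then $G$ has $p$ disjoint pairs of parallel edges.*

*Proof.* **Step 1: resolve the double points.** Orient the discs so that their boundary is $L$. In a small ball around a double point, they form the cone on an oriented Hopf link. Replace this cone by the Hopf band that spans the link. Doing so at every double point gives an embedded oriented surface $F$ without closed components, with
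$$\partial F=L,\qquad \chi(F)=k-2c.$$

Put $W=M(F)$. Over each small ball lies the double cover branched along a Hopf band, whose intersection form is $(\pm2)$ by (A). The balls are disjoint, so $H_2(W)$ contains pairwise orthogonal classes $y_1,\dots,y_c$ of square $\pm2$.

The intersection form of $W$ is even, for the following standard reason. Being oriented and of codimension two, $F$ is the transverse zero set of a section of a complex line bundle over $B^4$. The bundle is trivial, so the section is a function $f\colon B^4\to\mathbb C$. Then
$$W=\{(x,z)\in B^4\times\mathbb C:\ z^2-f(x)=0\}$$
is a regular level set. It is therefore stably parallelizable, and $w_2(W)=0$.

**Step 2: close up.** Put $X=M(R)$ and $Z=X\cup -W$. Then $Z$ is the double cover of $S^4$ branched along the closed connected surface $\Sigma=R\cup F$.

With $\mathbb Z/2$ coefficients, the projection of simplicial chains $C_*(Z)\to C_*(S^4)$ is onto, with kernel isomorphic to $C_*(S^4,\Sigma)$. Since $H_1(S^4,\Sigma)$ and $H_1(S^4)$ vanish, we get $H_1(Z;\mathbb Z/2)=0$. So $b_1(Z)=b_3(Z)=0$. Using $\chi(Z)=4-\chi(\Sigma)$ and (1),
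$$b_2(Z)=2-\chi(R)-\chi(F)=s-k+2c=n+2(c-p).$$
By (A), (B) and additivity of the signature,
$$\sigma(Z)=(s-1)+(n-s+1)=n.$$
Hence $c\ge p$. Assume from now on that $c=p$. Then $Z$ is positive definite of rank $n$, and (C) gives classes $e_1,\dots,e_n\in H_2(Z)$ that form an orthonormal basis modulo torsion.

**Step 3: identify the basis with the edges of $G$.** Let $a_j\in\mathbb Z^s$ be the vector with entries $x_v\cdot e_j$. Its entries sum to zero.

We claim that $a_j\neq0$. Since $H_1(X)=0$, excision and duality give $H_2(Z,W)\cong\operatorname{Hom}(H_2(X),\mathbb Z)$. So the sequence
$$H_2(W)\longrightarrow H_2(Z)\longrightarrow \operatorname{Hom}(H_2(X),\mathbb Z)$$
is exact, where the second map is given by intersection numbers. If $a_j=0$, then $e_j$ comes from $H_2(W)$ and has even square, a contradiction.

It follows that $|a_j|^2\ge2$ for every $j$. On the other hand,
$$\sum_{j=1}^n|a_j|^2=\sum_v x_v\cdot x_v=\sum_v\deg v=2n.$$
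So each $a_j$ has exactly two nonzero entries, $+1$ and $-1$.

For $v\ne w$, the number of $j$ for which $a_j$ has support $\{v,w\}$ is therefore $-x_v\cdot x_w$. This is the number of edges joining $v$ and $w$. So we may number the edges of $G$ so that the endpoints of edge $j$ form the support of $a_j$. After changing the signs of some $e_j$, parallel edges have equal vectors $a_j$.

Each $y_i$ has square $2$ in $Z$, so modulo torsion it is $\pm e_j\pm e_l$ with $j\ne l$. It comes from $W$, so it is orthogonal to every $x_v$. This forces the edges $j$ and $l$ to be parallel, and $y_i=\pm(e_j-e_l)$. Two such differences are orthogonal only if their pairs of indices are disjoint. Thus $y_1,\dots,y_p$ give $p$ disjoint pairs of parallel edges. ∎

## 4. Parallel edges give an unlinking

Let $H$ be a loopless plane graph, possibly disconnected, with a sign on each edge. It determines a surface $S(H)\subset S^3$, with a disc for each vertex and a half-twisted band for each edge. The sign specifies the handedness of the twist. Thus $S=S(G)$ with all signs equal, and changing a crossing of $D$ changes the sign of one edge.

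**Lemma 3.** *Let $e,f$ be parallel edges of $H$ with opposite signs. Then $\partial S(H)$ is isotopic to $\partial S(H')$ for a signed plane graph $H'$ with the same number of vertices. The graph $H'$ has the same signed edges as $H-e-f$, and the same sets of edges form cycles.*

*Proof.* Let $v,w$ be the endpoints of $e$ and $f$. The circle $e\cup f$ meets the diagram of $\partial S(H)$ only at the two crossings $e$ and $f$. Let $T$ be the tangle on one side of this circle. Since the signs are opposite, the diagram looks like the left-hand picture or its mirror image.

```
           v
 __   __.-----.__   __          _____.-----._____
   \ /  |     |  \ /                 |     |
    \   |  T  |   /        =         |  T* |
 __/ \__|     |__/ \__          _____|     |_____
    e   '-----'   f                  '-----'
           w
```

Rotate $T$ through $180^\circ$ about the horizontal axis, in the direction that undoes $e$. This also undoes $f$. The rotation takes the discs and bands of $T$ to discs and bands of the same handedness.

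The result is $\partial S(H')$, where $H'$ is obtained from $H-e-f$ by turning over the part on one side of the circle, so that its attachments to $v$ and $w$ are exchanged. (This is a Whitney twist.) In both graphs, a cycle either lies on one side of the circle or consists of two paths from $v$ to $w$, one on each side. So the cycles are the same. ∎

**Proposition 4.** *If $G$ has $p$ disjoint pairs of parallel edges, then changing one crossing in each pair turns $D$ into a diagram of the unlink.*

*Proof.* After the changes, the two edges of each pair have opposite signs. Remove the pairs one at a time by Lemma 3. The remaining pairs stay parallel, because they are cycles of length two.

The new link therefore bounds a surface $S(H)$, where $H$ has $s$ vertices and $n-2p$ edges. By (1),
$$\chi(S(H))=s-n+2p=k.$$
A surface with $k$ boundary circles, no closed components and Euler characteristic $k$ consists of $k$ disjoint discs. ∎

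## 5. Proof of Theorem 1

Proposition 2 gives $p\le c_4(L)\le u(L)$, so (iii) ⇒ (i) ⇒ (ii).

Assume (ii). By Propositions 2 and 4, *every special alternating diagram* of $L$ can be unlinked by $p$ crossing changes. It remains to reduce to such diagrams.

Let $E$ be an alternating or minimal diagram of $L$. Then $E$ is an iterated connected sum of reduced alternating diagrams and one-crossing diagrams of the unknot. If $E$ is minimal, this is (D). If $E$ is alternating, cut on both sides of each nugatory crossing.

Discard the one-crossing summands. Sum the others again along the same link components, always using arcs that run from an overcrossing to an undercrossing. The result $E^*$ is a reduced alternating diagram of $L$ whose crossings form a subset of those of $E$, with the same signs.

An oriented connected sum depends only on the summands and the chosen components. So changing any set of these crossings gives the same link in $E^*$ as in $E$. It therefore suffices to show that $E^*$ is special.

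In a connected alternating diagram, the two colours lie in the same position relative to the overstrand at every crossing. The sign of a crossing thus records whether its oriented smoothing separates the white corners or the black corners. Hence such a diagram is special exactly when all its crossings have the same sign.

By hypothesis $L$ has a special alternating diagram $D$, and then all crossings of $D^*$ have the same sign. By (D), $E^*$ has the same number of crossings and the same writhe as $D^*$. So all crossings of $E^*$ have the same sign, and $E^*$ is special. This proves (iii). ∎

## 6. Two complements

### A forest criterion

Let $G_{\rm odd}$ be obtained from $G$ by deleting pairs of parallel edges until none remain. Two vertices are adjacent in $G_{\rm odd}$ exactly when an odd number of edges join them in $G$.

**Corollary 5.** *The conditions of Theorem 1 hold if and only if $G_{\rm odd}$ is a forest.*

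*Proof.* Let $q$ be the number of deleted pairs. It is the largest number of disjoint parallel pairs in $G$. Change one crossing in each pair and apply Lemma 3 repeatedly. We obtain a graph $H$ with the same cycles as $G_{\rm odd}$, such that $S(H)$ has $k$ boundary circles and Euler characteristic $k-2(p-q)$.

So $q\le p$, with equality exactly when $S(H)$ is a union of discs, that is, when $G_{\rm odd}$ is a forest. By Propositions 2 and 4, $q=p$ is equivalent to $c_4(L)=p$. ∎

### A smooth input is necessary

Theorem 1 fails if locally flat immersions are allowed in (ii). The pretzel knots $K=P(7,1,3)$ and $K'=P(1,1,15)$ are special alternating with $p=1$. The Seifert graph of $K$ has no parallel edges, so $u(K)\ge2$. The knot $K'$ is a twist knot, so $u(K')=1$.

Their Seifert matrices are $\left(\begin{smallmatrix}a&1\\0&b\end{smallmatrix}\right)$ with $(a,b)=(4,2)$ and $(1,8)$ respectively. Put $z=t-2+t^{-1}$. Both Alexander modules are $\mathbb Z[t^{\pm1}]/(1+8z)$. Up to a common sign, each has a generator with Blanchfield self-pairing $az/(1+8z)$. Since $2$ is a unit in this ring, the two Blanchfield forms are isometric.

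The number of crossing changes needed to reach a knot with Alexander polynomial one depends only on the Blanchfield form [BF]. Such knots are topologically slice [FQ]. So $K$ bounds a locally flat immersed disc with one double point, although $u(K)\ge 2$. Any proof of Theorem 1 must therefore use a tool that distinguishes the two categories, as (C) does.
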